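\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dkol}{d_{\mathrm{Kol}}}
\newcommand{\gauss}{\mathcal{N}(0,1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{Sharp estimates on the speed of convergence:\\ zones of control and dependency graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

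\begin{document}
\maketitle

\begin{abstract}
F\'eray, M\'eliot and Nikeghbali bounded the Kolmogorov distance to a stable law for random variables with a zone of control, and applied their theorem to sums with a dependency graph. We improve both results. For zones of control, we find the exact asymptotic value of the largest possible distance, when the limiting density is positive. For dependency graphs, we prove that the Wasserstein bound of Barbour, Karo\'nski and Ruci\'nski, a sum of mixed third moments over connected triples, also bounds the Kolmogorov distance. No boundedness is assumed, the maximal degree does not appear, and no logarithm is lost. Consequences include:
\begin{itemize}
\item the recent truncated-moment bound of Janisch;
\item a bound for nonlinear perturbations of the sum;
\item rates for counts in sparse random sets, where bounds using the maximal degree are void.
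\end{itemize}
We also show that the same statement is false for general decomposable random variables.
\end{abstract}

\section{Introduction}

\subsection{Zones of control}
Let $\phi$ be a stable law of index $\alpha\in(0,2]$ and scale $c>0$, so that $\widehat\phi(\xi)=\int e^{i\xi x}\phi(dx)$ has modulus $e^{-|c\xi|^\alpha}$. We write $p$ for its density and $m=\max p$. The Kolmogorov distance $\dkol$ is the uniform distance between distribution functions. To estimate it in mod-$\phi$ convergence, F\'eray, M\'eliot and Nikeghbali \cite{FMN17} introduced the following hypothesis, which we state for the renormalized variables.

\begin{definition}\label{def:zone}
Fix $v,K,K_1>0$, $K_2\ge0$, $w\ge\alpha$ and $\gamma>-1/\alpha$, with $\gamma(w-\alpha)\le1$ and $2K_2K^{w-\alpha}\le c^\alpha$. Given $t_n\to\infty$, put
\[T_n=K\,t_n^{\gamma+1/\alpha},\qquad \kappa_n=K_1\,t_n^{-v/\alpha}.\]
A sequence $(W_n)$ has a \emph{zone of control} with these parameters if
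\[\left|\frac{\E[e^{i\xi W_n}]}{\widehat\phi(\xi)}-1\right|\le\kappa_n|\xi|^v\exp\big(K_2\,t_n^{-w/\alpha}|\xi|^w\big)\qquad\text{for }|\xi|\le T_n.\]
\end{definition}

Their main theorem \cite[Theorem 20]{FMN17} gives $\dkol(W_n,\phi)=O(1/T_n)$, with an explicit constant, provided that $\gamma\le(v-1)/\alpha$.

One of its principal applications concerns a finite family $(X_i)_{i\in V}$ of centered variables with a \emph{dependency graph}. This is a graph on $V$ such that the subfamilies indexed by two disjoint sets are independent whenever no edge joins these sets. We write $i\sim j$ if $i$ and $j$ are equal or adjacent, and $D=\max_i\#\{j:j\sim i\}$. If $W=\sum_iX_i$ has variance one and $|X_i|\le A$, then \cite[Corollary 30 and Theorem 34]{FMN17} give
\begin{equation}\label{eq:FMN}
\dkol(W,\gauss)\le76.36\,|V|\,D^2A^3.
\end{equation}
This is the order found by Rinott \cite{Rin94}. A weaker bound is proved in \cite[Theorem 39]{FMN17} for variables with moments of order greater than six.

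\subsection{Results and outline of the paper}
Section~\ref{sec:zone} determines the best bound that Definition~\ref{def:zone} allows. Theorem~\ref{thm:zone} shows that, for all values of the parameters,
\[\dkol(W_n,\phi)\le(1+o(1))\left(\frac{\pi m}{T_n}+\frac{\Gamma(v/\alpha)}{\pi\alpha c^v}\,\kappa_n\right),\]
and that equality is attained by some sequence if $p>0$ everywhere. The upper bound is a direct use of the extremal smoothing of Prawitz \cite{Pra72} and Vaaler \cite{Vaa85}. The new point is the matching construction.

A better rate therefore requires a different hypothesis. Section~\ref{sec:graphs} contains our main result, Theorem~\ref{thm:main}, which needs no zone of control. For any centered family with a dependency graph, finite third moments and $\Var W=1$, it gives
\begin{equation}\label{eq:main}
\dkol(W,\gauss)\le CL,\qquad
L=\sum_{i\in V}\ \sum_{j\sim i}\ \sum_{k\sim i}\Big(\E|X_iX_jX_k|+\big|\E[X_iX_j]\big|\,\E|X_k|\Big),
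\end{equation}
where $C$ is a universal constant. This compares with earlier work as follows.
\begin{itemize}
\item Barbour, Karo\'nski and Ruci\'nski \cite{BKR89} proved this bound for the \emph{Wasserstein} distance, with $\E|X_iX_j|$ in place of $|\E[X_iX_j]|$; see also \cite[Chapter 6]{JLR00}. Their result yields only the square root for $\dkol$. Kolmogorov bounds in their framework have required bounded components \cite{Rai03} or additional variance terms \cite{ER21}. Even for subgraph counts, matching their rate was a long-standing problem, solved by Privault and Serafin \cite{PS20}.

\item Chen and Shao \cite{CS04} obtained a third-moment bound with a factor $D^{10}$. The dependence on $D$ was improved by Janisch and Leh\'ericy \cite{JL24}, with a slower rate, and by Cai, Shao and Zhang \cite{CSZ26}, with fourth moments. The closest result to ours is due to Janisch \cite{Jan26}, who settled conjectures of \cite{Rai03} and \cite{JL24} by proving
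\begin{equation}\label{eq:Jan}
\dkol(W,\gauss)\le C\sum_i\E\big[DX_i^2\min(1,D|X_i|)\big]\le CD^2\sum_i\E|X_i|^3.
\end{equation}
H\"older's inequality gives $L\le2D^2\sum_i\E|X_i|^3$, and Theorem~\ref{thm:main} also implies the first inequality in \eqref{eq:Jan}. The improvement is strict. When the degrees are uneven, or the summands are rarely large, \eqref{eq:main} can give the exact order while \eqref{eq:Jan} tends to infinity.
\end{itemize}
Section~\ref{sec:examples} gives these consequences and examples. It ends by showing that some structure is necessary: for the general decompositions of \cite{BKR89}, the square root cannot be improved.

\subsection{Two classical tools}\label{sec:tools}
The first tool is Beurling's extremal function \cite{Vaa85}. After rescaling, it provides for any $z\in\R$ and $T>0$ two $C^1$ functions $h_-\le\ind_{(-\infty,z]}\le h_+$ such that $\|h_\pm-\ind_{(-\infty,z]}\|_{L^1}=\pi/T$. Their derivatives are integrable and have Fourier transforms supported in $[-T,T]$.

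The second is Stein's equation. Let $\Phi$ be the standard normal distribution function, and let $f_z$ be the bounded solution of
\begin{equation}\label{eq:stein}
f_z'(x)-xf_z(x)=\ind_{x\le z}-\Phi(z).
\end{equation}
Then $|f_z|\le1$, $|f_z'|\le1$, and $x\mapsto xf_z(x)$ is increasing with values in $[-1,1]$; see \cite[Lemma 2.3]{CGS11}.

\section{The optimal estimate under a zone of control}\label{sec:zone}

We begin with a form of the Prawitz--Vaaler smoothing inequality.

\begin{lemma}\label{lem:smooth}
For every probability measure $\mu$ and every $T>0$,
\[\dkol(\mu,\phi)\le\frac{\pi m}{T}+\frac1{2\pi}\int_{-T}^T\Big(\frac1{|\xi|}+\frac\pi T\Big)\,|\widehat\mu(\xi)-\widehat\phi(\xi)|\,d\xi.\]
\end{lemma}

\begin{proof}
Assume that the integral is finite. Let $\nu=\mu-\phi$ and $h\in\{h_+,h_-\}$. Since $h$ differs from a unit step by a function of $L^1$ norm $\pi/T$, we have $|\widehat{h'}(\xi)|\le1+\pi|\xi|/T$. Moreover,
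\[\int h(x+a)\,\nu(dx)=\frac{i}{2\pi}\int_{-T}^T\widehat{h'}(\xi)\,\widehat\nu(-\xi)\,e^{-i\xi a}\,\frac{d\xi}{\xi}.\]
Indeed, both sides have the same derivative in $a$, and both vanish at infinity. Take $a=0$, and use $\int h_-\,d\nu-\pi m/T\le\nu((-\infty,z])\le\int h_+\,d\nu+\pi m/T$.
\end{proof}

\begin{theorem}\label{thm:zone}
Fix parameters as in Definition~\ref{def:zone}, and set
\[\mathcal E_n=\frac{\pi m}{T_n}+\frac{\Gamma(v/\alpha)}{\pi\alpha c^v}\,\kappa_n.\]
\begin{enumerate}
\item Every sequence with this zone of control satisfies $\dkol(W_n,\phi)\le(1+o(1))\,\mathcal E_n$, where the $o(1)$ depends only on the parameters and on $t_n$.
\item If $p>0$ everywhere, some sequence with this zone of control satisfies $\dkol(W_n,\phi)\sim\mathcal E_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $J=\int_0^\infty\xi^{v-1}e^{-(c\xi)^\alpha}d\xi=\Gamma(v/\alpha)/(\alpha c^v)$. For $t_n\ge1$, the conditions on the parameters give $K_2t_n^{-w/\alpha}|\xi|^w\le|c\xi|^\alpha/2$ on $[-T_n,T_n]$. By dominated convergence, the integral term of Lemma~\ref{lem:smooth} is at most $(1+o(1))\kappa_nJ/\pi$. This proves the first part.

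For the second part, translate $\phi$ so that $p(0)=m$, and fix $\tau\in(0,1/2)$. We first perturb the density at low frequencies. Choose $\psi\in C_c^\infty(0,\infty)$ with $0\le\psi(\xi)\le(1-\tau)\xi^ve^{-(c\xi)^\alpha}$ and $\int\psi(\xi)\,d\xi/\xi\ge(1-2\tau)J$. The Schwartz function
\[g_0(x)=-\frac1\pi\int_0^\infty\psi(\xi)\sin(\xi x)\,d\xi\]
satisfies $|\widehat{g_0}(\xi)|=\psi(|\xi|)$ and $\int_{-\infty}^0g_0=\pi^{-1}\int\psi(\xi)\,d\xi/\xi$.

Next, take an odd integer $u>v$, and an even function $\rho\in C_c^\infty(\R)$ equal to $1$ near $0$. Define $g_1$ by $\widehat{g_1}(\xi)=a|\xi|^u\rho(\xi)$. It is even and has integral zero. Repeated integration by parts shows that $|x|^{u+1}g_1(x)$ tends to a nonzero multiple of $a$ at infinity. Choose the sign of $a$ so that this limit is positive, and $|a|$ so small that $|\widehat{g_1}(\xi)|\le\tau|\xi|^ve^{-|c\xi|^\alpha}$. Since $p$ is positive and continuous, $q=p+\kappa_n(g_0+g_1)$ is a probability density for large $n$. For some $c'>0$ independent of $n$, it satisfies
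\begin{equation}\label{eq:q}
q(x)\ge c'\kappa_n(1+|x|)^{-u-1},\qquad|\widehat q(\xi)-\widehat\phi(\xi)|\le\kappa_n|\xi|^v\,|\widehat\phi(\xi)|.
\end{equation}

We now create an atom without changing the Fourier transform on the zone. Let $\Psi$ be an even Schwartz function with $0\le\Psi\le\Psi(0)=1$ and $\widehat\Psi$ supported in $[-1,1]$. Set $q_1(x)=(1-\tau)\,m\,\Psi(\sqrt{T_n}\,x)$. Then $q_1\le q$ for large $n$. Near $0$ this follows from the continuity of $p$. Away from $0$ it follows from \eqref{eq:q} and the rapid decay of $\Psi$, because $T_n$ and $1/\kappa_n$ are positive powers of $t_n$. With $\ell=2\pi/(T_n+\sqrt{T_n})$, define
\[\mu_n=(q-q_1)(x)\,dx+\ell\sum_{k\in\mathbb Z}q_1(k\ell)\,\delta_{k\ell}.\]
By Poisson summation, the atomic part has Fourier transform $\sum_j\widehat{q_1}(\xi+2\pi j/\ell)$, which equals $\widehat{q_1}(\xi)$ for $|\xi|\le T_n$. Hence $\mu_n$ is a probability measure with $\widehat{\mu_n}=\widehat q$ on $[-T_n,T_n]$, and it obeys Definition~\ref{def:zone} by \eqref{eq:q}. As $q_1$ and $g_1$ are even,
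\[(\mu_n-\phi)\big((-\infty,0]\big)=\kappa_n\int_{-\infty}^0g_0+\frac{\ell\,q_1(0)}2\ge(1-2\tau)\frac{\kappa_nJ}\pi+(1-\tau)\frac{\pi m}{T_n+\sqrt{T_n}}.\]
It remains to let $\tau$ tend to $0$ slowly enough with $n$, and to take $\mu_n=\phi$ for the first few $n$.
\end{proof}

\begin{remark}
For the standard Gaussian law with $v=3$ and $\gamma=1$, we get $\mathcal E_n=(K_1+\pi/K)/\sqrt{2\pi t_n^3}$. Inserting the zone of \cite[Lemma 29]{FMN17} replaces the constant $76.36$ of \cite[Corollary 30]{FMN17} by $25.6$ when $t_n$ is large. This applies to every sequence with uniform bounds on cumulants and $t_n\to\infty$, including the Ising and Markov chain examples of that paper.
\end{remark}

\section{Dependency graphs}\label{sec:graphs}

The goal of this section is to prove \eqref{eq:main}. Stein's method reduces the problem to the probability that $W$ falls in a short interval. The difficulty is that the length of the interval is random, and that the probability carries a random weight. Like Chen and Shao \cite{CS04}, we estimate such probabilities by a concentration inequality. Ours holds for a whole class of weights at once (Proposition~\ref{prop:conc}). Its error terms are of the same form as the quantity being estimated, with other weights of small total norm, so they can be absorbed. There is no induction on the graph.

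\subsection{Deleting neighborhoods}
From now on $C$ denotes a universal constant, which may change from line to line. Sums over $i\sim j$ run over ordered pairs, including $i=j$. The $X_i$ are centered and have finite third moments. We do not assume $\Var W=1$. Set
\[Y_i=\sum_{j\sim i}|X_j|,\qquad a_{ij}=\E[X_iX_j],\qquad a_i=\sum_{j\sim i}|a_{ij}|,\qquad b_k=\sum_{i\sim k}a_i,\]
and
\[H=\sum_i\big(|X_i|Y_i^2+a_iY_i\big)=\sum_k|X_k|\,(Y_k^2+b_k),\qquad\text{so that }\E H=L.\]
Until Section~\ref{sec:bound}, we fix $\eta=1/500$ and a number $\delta>0$, and we assume that
\begin{equation}\label{eq:standing}
L+|\Var W-1|\le\delta,\qquad\eps:=24\,\delta/\eta\le1,\qquad b_k\le1\ \text{ for all }k.
\end{equation}

A \emph{functional} is a Borel function $F$ of $X=(X_k)_{k\in V}$. For $I\subset V$, let $X^I$ be obtained from $X$ by replacing $X_k$ by $0$ whenever $k\sim i$ for some $i\in I$. Put $F^I=F(X^I)$; the numbers $a_{ij}$, $a_i$, $b_k$ are left unchanged. We abbreviate this to $F^i$, $F^{ij}$, $F^{ijk}$. The only consequence of the dependency graph that we use is that $(X_i)_{i\in I}$ is independent of $X^I$.

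The main functionals are
\[Q=\sum_{i\sim j}X_iX_j,\qquad\Theta=\sum_i|X_i|\,Y_i\min(1,Y_i/\eps),\qquad U=|Q-1|+\Theta+\sum_ia_iY_i.\]
We have $\E Q=\Var W$ and, for every bounded functional $F$,
\begin{equation}\label{eq:ibp2}
\E[(Q-\E Q)F]=\sum_{i\sim j}\E\big[(X_iX_j-a_{ij})(F-F^{ij})\big].
\end{equation}
The effect of a deletion is measured by
\[S_i=\sum_{k\sim i}|X_k|\,(Y_k+b_k),\qquad S_I=\sum_{i\in I}S_i.\]

\begin{lemma}\label{lem:delete}
Let $\psi_1,\psi_2$ be nondecreasing $2$-Lipschitz functions on $\R_+$ with $0\le\psi_1(y),\psi_2(y)\le y$. If $F=\sum_k(|X_k|\psi_1(Y_k)+a_k\psi_2(Y_k))$, then $0\le F-F^I\le3S_I$. Moreover, $|Q-Q^I|\le2S_I$ and $|U-U^I|\le5S_I$.
\end{lemma}

\begin{proof}
Let $N$ be the set of deleted indices. Since $Y_k-Y_k^I=\sum_{l\in N,\,l\sim k}|X_l|$,
\[0\le F-F^I\le\sum_{k\in N}|X_k|Y_k+2\sum_k(|X_k|+a_k)\sum_{l\in N,\,l\sim k}|X_l|=\sum_{l\in N}|X_l|(3Y_l+2b_l).\]
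Each term of $Q-Q^I$ has an index in $N$, which gives the second bound. The third follows from the first two.
\end{proof}

The next lemma controls all the sums that will occur by the cubic quantity $H$.

\begin{lemma}\label{lem:paths}
We have $\sum_i(|X_i|+a_i)S_i\le2H$. If $F$ is a bounded Lipschitz function of $Q$, of $\Theta$ or of $U$, then each of the sums
\[\sum_i|X_i|\,|F-F^i|,\qquad\sum_{i\sim j}\big(|X_iX_j|+|a_{ij}|\big)|F-F^{ij}|,\qquad\sum_i\sum_{j,k\sim i}\frac{|X_iX_jX_k|}{Y_i\vee\eps}\,|F-F^{ijk}|\]
is at most $C'H$, where $C'$ depends only on the supremum and the Lipschitz constant of the function.
\end{lemma}

\begin{proof}
Exchanging the sums and using $b_k^2\le b_k$ gives
\[\sum_i(|X_i|+a_i)S_i=\sum_k|X_k|(Y_k+b_k)^2\le2H.\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sum_i|X_i|Y_i\sqrt{S_i}\le\Big(\sum_i|X_i|Y_i^2\Big)^{1/2}\Big(\sum_i|X_i|S_i\Big)^{1/2}\le2H.
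\end{equation}
By Lemma~\ref{lem:delete}, $|F-F^I|$ is at most a constant times $\min(1,S_I)$. The bound by $S_I$ handles the first sum and the terms $|a_{ij}|$ of the second. For the other terms, use $\min(1,S_I)\le\sum_{i\in I}\sqrt{S_i}$ and \eqref{eq:cs}, together with
\begin{align*}
\sum_{i\sim j}|X_iX_j|\big(\sqrt{S_i}+\sqrt{S_j}\big)&=2\sum_i|X_i|Y_i\sqrt{S_i},\\
\sum_i\sum_{j,k\sim i}\frac{|X_iX_jX_k|}{Y_i\vee\eps}\big(\sqrt{S_i}+\sqrt{S_j}+\sqrt{S_k}\big)&\le3\sum_i|X_i|Y_i\sqrt{S_i}.\qedhere
\end{align*}
\end{proof}

\subsection{The exceptional event}
We shall work on the event where $U$ is small. Markov's inequality is too weak to discard its complement, since it bounds $\P[\Theta>\eta]$ only by a constant.

\begin{proposition}\label{prop:good}
We have $\P[U>\eta/2]\le C\delta$.
\end{proposition}

\begin{proof}
We show that each of the three terms of $U$ exceeds $\eta/6$ with probability at most $C\delta$. For $\sum_ia_iY_i\le H$, this is Markov's inequality.

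Let $s(x)=x/\sqrt{1+x^2}$. By \eqref{eq:ibp2} and Lemma~\ref{lem:paths},
\[\E[(Q-1)\,s(Q-1)]\le|\E Q-1|+CL\le C\delta.\]
Since $xs(x)$ is an increasing function of $|x|$ vanishing at $0$, we get $\P[|Q-1|>\eta/6]\le C\delta$.

Finally, let $F=\varphi(\Theta)$, where $\varphi$ equals $0$ on $[0,\eta/12]$, equals $1$ on $[\eta/6,\infty)$, and is affine in between. Observe that
\[\Theta=\sum_i\sum_{j,k\sim i}\frac{|X_iX_jX_k|}{Y_i\vee\eps}.\]
In $\E[\Theta F]$, replace $F$ by $F^{ijk}$ in each term. By Lemma~\ref{lem:paths} this costs at most $CL$. Then bound the denominator from below by $\eps$, and use independence and $F^{ijk}\le F$. We obtain
\[\frac\eta{12}\,\E F\le\E[\Theta F]\le CL+\frac1\eps\sum_i\sum_{j,k\sim i}\E|X_iX_jX_k|\;\E F^{ijk}\le CL+\frac\eta{24}\,\E F.\]
Hence $\P[\Theta>\eta/6]\le\E F\le CL$.
\end{proof}

\subsection{A weighted concentration inequality}

\begin{definition}
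A \emph{weight} is a family $(\omega;\,\omega_i,\,i\in V)$ of bounded nonnegative random variables such that:
\begin{itemize}
\item $X_i$ is independent of $(\omega_i,X^i)$ for each $i$;
\item $\omega=0$ when $U>\eta$, and $\omega_i=0$ when $U^i>\eta$.
\end{itemize}
Its norm is
\[\|\omega\|=\E\Big[\omega\,(1+3000H)+\sum_i|X_i|\,|\omega-\omega_i|\Big]<\infty.\]
\end{definition}

Let $f$ be a bounded $C^1$ function with bounded derivative, and put
\[\mathcal R_f=\sum_iX_i\big(f(W)-f(W^i)-(W-W^i)f'(W)\big).\]
For any weight, $\E[X_i\,\omega_if(W^i)]=0$. Since $\sum_iX_i(W-W^i)=Q$, it follows that
\begin{equation}\label{eq:ibp1}
\E[\omega Qf'(W)]=\E[\omega Wf(W)]-\E[\omega\mathcal R_f]-\sum_i\E\big[X_i(\omega-\omega_i)f(W^i)\big].
\end{equation}

\begin{proposition}\label{prop:conc}
For every weight, every $z\in\R$ and every $r\ge\eps$,
\[\E\big[\omega\,\ind_{|W-z|\le r}\big]\le17\,r\,\|\omega\|.\]
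\end{proposition}

\begin{proof}
Let $C^*$ be the smallest constant that can replace $17$, simultaneously for all weights, all $z$ and all $r\ge\eps$. It is finite, because $\E\omega\le\|\omega\|$ gives $C^*\le1/\eps$. Fix $\omega$, $z$ and $r$, and write $\ind_t$ for $\ind_{|W-z|\le t}$.

\emph{Step 1: the test function.} Let $g$ be the odd function with $g'(x)=(2-|x|)_+$, so that $|g|\le2$. The function $s(x)=x/\sqrt{1+x^2}$ satisfies $0\le s'\le1$, $|s''|\le1$ and $xs(x)\ge|x|-1$. Set
\[f(x)=r\,g\Big(\frac{x-z}r\Big)-2r\,s(x).\]
Then $|f|\le4r$ and $xf(x)\le2r$. When $\omega\ne0$ we have $1/2\le Q\le3/2$, and therefore $Qf'(W)\ge\frac12\ind_r-3r$. By \eqref{eq:ibp1},
\begin{equation}\label{eq:step1}
\tfrac12\,\E[\omega\ind_r]\le5r\,\E\omega+4r\sum_i\E\big[|X_i|\,|\omega-\omega_i|\big]+\E\big[\omega|\mathcal R_f|\big].
\end{equation}

\emph{Step 2: the remainder.} Recall that $|W-W^i|\le Y_i$. The term $2rs$ contributes at most $rH$ to $|\mathcal R_f|$. For the term involving $g$, the Taylor remainder of index $i$ is at most
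\[\frac{Y_i^2}{2r}\,\ind_{3r}\quad\text{if }Y_i\le r,\qquad\qquad4r\,\ind_{3Y_i}+2Y_i\,\ind_{2r}\quad\text{if }Y_i>r.\]
Since $r\ge\eps$, this gives
\[|\mathcal R_f|\le rH+2\Theta\,\ind_{3r}+4r\sum_i|X_i|\,\ind_{Y_i>\eps}\,\ind_{3Y_i}.\]
For any $y>0$ we have $\ind_{3y}\le2\int_{y/2}^y\ind_{6t}\,dt/t$. With $\Xi_t=\sum_i|X_i|\ind_{Y_i>t}$, we conclude that
\begin{equation}\label{eq:step2}
\E\big[\omega|\mathcal R_f|\big]\le r\,\E[\omega H]+2\eta\,\E[\omega\ind_{3r}]+8r\int_{\eps/2}^\infty\E[\omega\,\Xi_t\,\ind_{6t}]\,\frac{dt}t.
\end{equation}

\emph{Step 3: the new weights.} For each $t\ge\eps/2$, the family $(\omega\Xi_t;\,\omega_i\Xi_t^i)$ is a weight. It is bounded because $\Xi_t\le4\Theta/\eps$. Since $\Xi_t^i\le\Xi_t$,
\[|\omega\Xi_t-\omega_i\Xi_t^i|\le\omega\,(\Xi_t-\Xi_t^i)+|\omega-\omega_i|\,\Xi_t^i.\]
The functional $F=\int_{\eps/2}^\infty\Xi_t\,dt=\sum_k|X_k|(Y_k-\eps/2)_+$ is at most $\Theta$, and Lemma~\ref{lem:delete} gives $F-F^i\le3S_i$. If $\omega\ne0$, then $F^i\le F\le\eta$. If $\omega_i\ne0$, then $F^i\le U^i\le\eta$. Therefore, by Lemma~\ref{lem:paths},
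\begin{equation}\label{eq:step3}
\int_{\eps/2}^\infty\|\omega\Xi_t\|\,dt\le\eta\|\omega\|+3\,\E\Big[\omega\sum_i|X_i|S_i\Big]\le\eta\|\omega\|+6\,\E[\omega H]\le2\eta\|\omega\|.
\end{equation}

\emph{Step 4: absorption.} The radii $3r$ and $6t$ in \eqref{eq:step2} are at least $\eps$, so the definition of $C^*$ applies to both terms. Combining \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, we get
\[\tfrac12\,\E[\omega\ind_r]\le r\|\omega\|\,\big(5+6\eta C^*+96\eta C^*\big).\]
Thus $C^*\le10+204\,\eta\,C^*$, and $C^*\le17$.
\end{proof}

We now pass to intervals of random length. Let $\chi$ be the function of $U$ that equals $1$ for $U\le\eta/2$, equals $0$ for $U\ge\eta$, and is affine in between. Then $(\chi;\chi^i)$ is a weight, and $\P[\chi\ne1]\le C\delta$ by Proposition~\ref{prop:good}. For $x\in\R$ and $y\ge0$, put
\[G_x(y)=\min(1,y/\eps)\,\ind_{|W-x|\le2y+\eps}.\]

\begin{lemma}\label{lem:radius}
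For every $x\in\R$,
\begin{equation}\label{eq:radius1}
\E\Big[\chi\sum_i\big(|X_i|Y_i+a_i\big)\,G_x(Y_i)\Big]\le CL.
\end{equation}
If $\Delta$ and $(\Delta_i)$ are random variables such that $X_i$ is independent of $(\Delta_i,X^i)$ for each $i$, then
\begin{equation}\label{eq:radius2}
\E\big[\chi\,G_x(|\Delta|)\big]\le C\Big(L+\E|\Delta|+\sum_i\E|X_i(\Delta-\Delta_i)|\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:layer}
G_x(y)\le\ind_{y>1}+2\int_0^1\ind_{y>t}\,\frac{\ind_{|W-x|\le6(t\vee\eps)}}{t\vee\eps}\,dt.
\end{equation}
For $y\le\eps$, this follows by integrating over $(0,y)$. For $\eps<y\le1$, it follows by integrating over $(y/2,y)$.

Let $A_t=\sum_i(|X_i|Y_i+a_i)\ind_{Y_i>t}$ and
\[A=\int_0^1A_t\,dt=\sum_i\big(|X_i|Y_i+a_i\big)\min(1,Y_i).\]
Then $A\le\min(U,H)$, $A_1\le H$ and $A_t\le A/t$ for $0<t\le1$. In particular $(\chi A_t;\chi^iA_t^i)$ is a weight. By \eqref{eq:layer} and Proposition~\ref{prop:conc}, the left side of \eqref{eq:radius1} is at most $L+C\int_0^1\|\chi A_t\|\,dt$. As in Step 3 above,
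\[|\chi A_t-\chi^iA_t^i|\le(A_t-A_t^i)+|\chi-\chi^i|\,A_t^i.\]
Moreover $A-A^i\le3S_i$, $\chi A\le\eta$, and $A^i\le\eta$ whenever $\chi\ne\chi^i$. Hence, by Lemma~\ref{lem:paths},
\[\int_0^1\|\chi A_t\|\,dt\le\E\Big[H+3000\,\eta H+\sum_i|X_i|\big(3S_i+\eta|\chi-\chi^i|\big)\Big]\le CL.\]

For \eqref{eq:radius2}, use the weights $(\chi\ind_{|\Delta|>t};\,\chi^i\ind_{|\Delta_i|>t})$. The integral of their norms over $t\in(0,1)$ is at most
\[\E\Big[|\Delta|+3000H+\sum_i|X_i|\big(|\Delta-\Delta_i|+|\chi-\chi^i|\big)\Big].\]
We conclude by \eqref{eq:layer}, Proposition~\ref{prop:conc}, Lemma~\ref{lem:paths} and $\P[|\Delta|>1]\le\E|\Delta|$.
\end{proof}

\subsection{The bound on the Kolmogorov distance}\label{sec:bound}
We no longer assume \eqref{eq:standing}. The theorem allows a perturbation $\Delta$ of the sum, in the form that Chen and Shao \cite{CS07} introduced for independent summands.

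\begin{theorem}\label{thm:main}
Let $(X_i)_{i\in V}$ be a finite family of centered random variables with finite third moments and a dependency graph. Let $W=\sum_iX_i$, and define $L$ by \eqref{eq:main}. Let $\Delta$ and $(\Delta_i)_{i\in V}$ be random variables such that $X_i$ is independent of $(\Delta_i,(X_k)_{k\not\sim i})$ for each $i$. Then, for a universal constant $C$,
\[\dkol(W+\Delta,\gauss)\le C\Big(L+|\Var W-1|+\E|\Delta|+\sum_i\E|X_i(\Delta-\Delta_i)|\Big).\]
In particular, $\dkol(W,\gauss)\le CL$ when $\Var W=1$.
\end{theorem}

\begin{proof}
Let $\delta$ be the quantity in parentheses. It is positive, since $L=0$ forces $W=0$.

\emph{Step 1: reduction to \eqref{eq:standing}.} Let $V_0=\{k:b_k>1\}$. Since $\E H=L$, we have $\sum_{k\in V_0}\E[|X_k|(1+Y_k^2)]\le L$, and so
\[\sum_{k\in V_0}\E|X_k|\le L,\qquad\sum_{k\in V_0}\E[|X_k|Y_k]\le L/2.\]
Remove $V_0$ from the graph. Add $\sum_{k\in V_0}X_k$ to $\Delta$, and add $\sum_{k\in V_0,\,k\not\sim i}X_k$ to $\Delta_i$ for $i\notin V_0$. The variable $W+\Delta$ is unchanged, the independence hypothesis still holds, and neither $L$ nor any $b_k$ increases. The variance of $W$ changes by at most $2\sum_{k\in V_0}a_k\le L$. The last two terms of $\delta$ increase by at most $L$ and $L/2$. Thus $\delta$ is multiplied by at most $4$, and we may assume that $b_k\le1$ for all $k$. We may also assume $\eps=24\delta/\eta\le1$, as the claim is otherwise trivial.

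\emph{Step 2: smoothing.} We average the solution of \eqref{eq:stein} and use the bounded variation of its derivative, as in \cite[Section 4]{Jan26}. Fix $z$, and put
\[f(y)=\int_0^1f_z(y+\eps t)\,dt,\qquad h_x(y)=\int_0^1\ind_{y+\eps t\le x}\,dt.\]
Then $f$ is $C^1$, $|f|\le1$, $|f'|\le1$, and
\begin{equation}\label{eq:smoothed}
\big|f'(y)-yf(y)-(h_z(y)-\Phi(z))\big|\le\eps.
\end{equation}
By Section~\ref{sec:tools}, $f_z'$ has total variation at most $3$. So $f'(y)=\mathrm{const}+\int h_x(y)\,\nu(dx)$ for a signed measure $\nu$ with $|\nu|(\R)\le3$. The function $h_x$ takes values in $[0,1]$, is $\eps^{-1}$-Lipschitz, and is constant on each side of $[x-\eps,x]$. Consequently,
\[|f'(W)-f'(W-u)|\le\Omega(y):=2\int G_x(y)\,|\nu|(dx)\qquad\text{whenever }|u|\le2y.\]
By \eqref{eq:radius1}, the variable $\mathcal M=\chi\sum_i(|X_i|Y_i+a_i)\,\Omega(Y_i)$ satisfies $\E\mathcal M\le CL$.

\emph{Step 3: the distance for $W$.} Apply \eqref{eq:ibp1} to the weight $\chi$. Since $\chi|\mathcal R_f|\le\mathcal M$, Lemma~\ref{lem:paths} gives
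\[\big|\E[\chi Qf'(W)]-\E[\chi Wf(W)]\big|\le CL.\]
Next apply \eqref{eq:ibp2} to $F=\chi f'(W)$. Since $|W-W^{ij}|\le2\max(Y_i,Y_j)$,
\[|F-F^{ij}|\le\chi\big(\Omega(Y_i)+\Omega(Y_j)\big)+|\chi-\chi^{ij}|.\]
Using Lemma~\ref{lem:paths} again, we obtain
\[\big|\E[(Q-1)\chi f'(W)]\big|\le|\E Q-1|+2\,\E\mathcal M+CL\le C\delta.\]
These two estimates, \eqref{eq:smoothed} and $\P[\chi\ne1]\le C\delta$ yield $|\E h_z(W)-\Phi(z)|\le C\delta$ for all $z$. As $\ind_{y\le z-\eps}\le h_z(y)\le\ind_{y\le z}$, it follows that $\dkol(W,\gauss)\le C\delta$.

\emph{Step 4: the perturbation.} For every $z$,
\begin{align*}
\big|\P[W+\Delta\le z]-\P[W\le z]\big|&\le\P\big[|W-z|\le|\Delta|\big]\\
&\le\P\big[|W-z|\le\eps\big]+\P[\chi\ne1]+\E\big[\chi\,G_z(|\Delta|)\big].
\end{align*}
The three terms are at most $C\delta$, by Step 3, Proposition~\ref{prop:good} and \eqref{eq:radius2} respectively.
\end{proof}

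\begin{remark}
We have not optimized $C$, and the value given by the proof is very large. For bounded summands on a nearly regular graph, \eqref{eq:FMN} can remain better numerically. The order of \eqref{eq:main} cannot be improved in general, as independent signs already show.
\end{remark}

\section{Consequences and examples}\label{sec:examples}

\subsection{Bounds using the maximal degree}
The perturbation term allows truncation, so third moments are not really needed.

\begin{corollary}[Janisch \cite{Jan26}]
Let $(X_i)$ be centered and square-integrable, with a dependency graph and $\Var W=1$. Then $\dkol(W,\gauss)\le C\Lambda$, where $\Lambda=\sum_i\E[DX_i^2\min(1,D|X_i|)]$.
\end{corollary}

\begin{proof}
Write $X_i=X_i'+X_i''$, where $X_i'$ is $X_i\ind_{D|X_i|\le1}$ minus its mean. Apply Theorem~\ref{thm:main} to $(X_i')$, with $\Delta=\sum_kX_k''$ and $\Delta_i=\sum_{k\not\sim i}X_k''$. For this family, $L\le2D^2\sum_i\E|X_i'|^3\le16\Lambda$. Moreover, $\E|\Delta|\le\sum_k\E|X_k''|\le2\Lambda$. Since $|X_i'|\le2/D$,
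\[\sum_i\E|X_i'(\Delta-\Delta_i)|\le2\sum_k\E|X_k''|\le4\Lambda.\]
The same quantity bounds $|\Cov(\sum_iX_i',\Delta)|$. Finally $\Var\Delta\le D\sum_k\E[(X_k'')^2]\le\Lambda$, so the variance of $\sum_iX_i'$ is within $9\Lambda$ of $1$.
\end{proof}

In the next example Theorem~\ref{thm:main} gives the exact order, while zones of control and the maximal degree both fail to do so.

\begin{example}
Let $n$ be even, let $\zeta_1,\dots,\zeta_n$ be independent uniform signs, and let $B$ be an independent Bernoulli variable of parameter $q=n^{-3/2}$. With $\sigma^2=n(1-q)$, put $X_i=\zeta_i/\sigma$ for $1\le i\le n$ and $X_0=-B\sum_{i=1}^nX_i$. The star with center $0$ is a dependency graph, and $\Var W=1$.

We have $Y_0\le C\sqrt n$, $\E|X_0|+\E X_0^2\le Cq$, $a_0\le Cq$, and $a_i\le C/n$ for $i\ge1$. Hence $L\le C(nq+n^{-1/2})\le Cn^{-1/2}$. This is the true order of the distance, because $W$ has an atom of that order.

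On the other hand, $D=n+1$, so the bound \eqref{eq:Jan} is at least of order $n$. Also $\E[e^{i\xi W}]=q+(1-q)\cos^n(\xi/\sigma)\ge n^{-3/2}$ for all $\xi$. Any Gaussian zone of control thus has $T_n=O(\sqrt{\log n})$, and can only give a logarithmic rate.
\end{example}

\subsection{Counts in sparse random sets}
Keep each element $x$ of a finite set independently with probability $p_x\in(0,1/2]$. Given nonempty subsets $(F_i)_{i\in V}$, let $I_i$ indicate that all the elements of $F_i$ are kept. Write $i\sim j$ if $F_i\cap F_j\ne\emptyset$; this defines a dependency graph.

\begin{corollary}\label{cor:sets}
Let $Z=\sum_iI_i$, $\sigma^2=\Var Z$ and $M=\max_{i\sim j}\sum_{k\sim i}\P[I_k=1\mid I_i=I_j=1]$. Then
\[\dkol\Big(\frac{Z-\E Z}\sigma,\gauss\Big)\le\frac{CM}\sigma.\]
\end{corollary}

\begin{proof}
Take $X_i=(I_i-\E I_i)/\sigma$, so that $|X_i|\le(I_i+\E I_i)/\sigma$. Splitting $\E[I_iI_jI_k]$ into a product of expectations can only decrease it. Therefore
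\[L\le\frac{10}{\sigma^3}\sum_i\sum_{j,k\sim i}\E[I_iI_jI_k]\le\frac{10M}{\sigma^3}\sum_{i\sim j}\E[I_iI_j].\]
For $i\sim j$ we have $\Cov(I_i,I_j)\ge\frac12\E[I_iI_j]$, so the last sum is at most $2\sigma^2$.
\end{proof}

\begin{example}
Count the copies of a fixed graph $J$ without isolated vertices in the Erd\H os--R\'enyi graph $G(n,p)$, with $p\le1/2$ and $n\ge2v(J)$. Here $v(\cdot)$ and $e(\cdot)$ count vertices and edges. Let $\mu=n^{v(J)}p^{e(J)}$, and let $\Psi$ be the minimum of $n^{v(J')}p^{e(J')}$ over subgraphs $J'\subset J$ with at least one edge. Sorting copies by their intersections gives $M\le C_J\,\mu/\Psi$ and $\sigma^2\ge\mu^2/(C_J\Psi)$. Corollary~\ref{cor:sets} then gives the rate $\Psi^{-1/2}$ of \cite{PS20}, whereas \cite{FMN17} treats only fixed $p$.

For triangles with $1/n\ll p\le n^{-1/2}$, this rate is $(np)^{-3/2}\asymp1/\sigma$, which is optimal for an integer-valued variable. In that range the bound \eqref{eq:Jan} is at least of order $n$.
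\end{example}

\subsection{General decomposable random variables}
The Wasserstein bound of \cite{BKR89} holds in a more abstract setting. There $W=\sum_jX_j$ has variance one, the $X_j$ are centered, and one is given decompositions
\[W=W_j+Z_j,\qquad Z_j=\sum_kZ_{jk},\qquad W_j=W_{jk}+V_{jk},\]
with $W_j$ independent of $X_j$ and $W_{jk}$ independent of $(X_j,Z_{jk})$. The Wasserstein distance is then $O(\mathcal L)$, where
\[\mathcal L=\frac12\sum_j\E\big[|X_j|Z_j^2\big]+\sum_{j,k}\Big(\E|X_jZ_{jk}V_{jk}|+\E|X_jZ_{jk}|\;\E|Z_j+V_{jk}|\Big).\]
It follows that $\dkol(W,\gauss)=O(\sqrt{\mathcal L})$. In this generality nothing better is true.

\begin{proposition}
There are such decompositions with $\mathcal L$ arbitrarily small and $\dkol(W,\gauss)\ge\sqrt{\mathcal L}/C$.
\end{proposition}

\begin{proof}
Let $n$ be a fourth power and $\theta=n^{-1/4}$. Let $X_1,\dots,X_n$ be independent and uniform on $\{\pm n^{-1/2}\}$, with sum $R$. Let $\zeta,\zeta'$ be two further independent uniform signs. Put
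\[u(x)=\max\big(0,\min(x,2\theta-x)\big),\qquad X_0=\zeta\,u(R),\qquad W=R+X_0.\]
The variance of $W$ lies in $[1,2]$, so normalizing it affects only constants. If $\zeta=-1$ and $0\le R\le\theta$, then $W=0$. Hence $W$ has an atom of mass at least $n^{-1/4}/C$, and it suffices to find a decomposition with $\mathcal L\le Cn^{-1/2}$.

For $j\ge1$, set $W_j=R-X_j+\zeta\,u(R-X_j)$. On each interval between consecutive points of $n^{-1/2}\mathbb Z$, the function $u$ has slope $0$ or $\pm1$. So $Z_j=X_j+\tau_j/\sqrt n$ with $\tau_j\in\{0,\pm1\}$, and $\tau_j$ is symmetric conditionally on $X_1,\dots,X_n$. Each of the variables $\tau_j^\pm=\tau_j\pm\zeta'\ind_{\tau_j=0}$ is therefore a uniform sign independent of $(X_1,\dots,X_n)$. Split $Z_j$ into the three pieces
\[X_j,\qquad\frac{\tau_j^+}{2\sqrt n},\qquad\frac{\tau_j^-}{2\sqrt n}.\]
For each piece take $W_{jk}=R-X_j$ and $V_{jk}=\zeta\,u(R-X_j)$. The required independence holds, and $\E|V_{jk}|\le C\theta^2=Cn^{-1/2}$. Thus each $j\ge1$ contributes at most $Cn^{-3/2}$ to $\mathcal L$.

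For $j=0$, take the single piece $Z_0=Z_{00}=W$, with $W_0=W_{00}=V_{00}=0$. Since $|W|\le3\theta$ when $X_0\ne0$, the contribution is at most $C\,\E|X_0|\le Cn^{-1/2}$.
\end{proof}

\begin{remark}
A dependency graph has a natural decomposition, with $Z_{jk}=X_k$ for $k\sim j$. Its quantity $\mathcal L$ keeps the cancellations inside the sums $Z_j$ and $V_{jk}$, which $L$ ignores. We do not know whether $\dkol(W,\gauss)\le C\mathcal L$ for this particular decomposition.
\end{remark}

\end{document}
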